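\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title{Perfect Powers with Few Factorial Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether only finitely many $q$-th powers are sums of distinct
factorials. We settle the case of a bounded number of summands and a large
exponent: if $y \geq 2$ and $y^{q}$ is a sum of $k$ factorials, with any signs,
then $\log q \ll k^{2}\log 2k$. The proof combines an estimate for roots of
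products of rational numbers that are $p$-adically close to $1$ with a recent
zero-free half-plane for Hecke $L$-functions of cyclotomic fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In 1876, Brocard asked for which $n$ the number $n!+1$ is a square. It is still
not known whether there are only finitely many such $n$.

Higher powers have proved more tractable. In 1937, Erd\H{o}s and Obl\'{a}th
\cite{EO} dealt with $n! \pm 1=y^{q}$ for all $q \geq 3$, apart from a case with
$q=4$ that was completed by Pollack and Shapiro \cite{PS}. They also showed that
only finitely many of the numbers $n! \pm m!$ with $n>m>1$ are perfect powers.

Erd\H{o}s later asked whether, for each $q \geq 2$, the equation
\begin{equation}
\label{eq:erdos}
n_{1}!+\cdots+n_{k}!=y^{q}, \hspace{5.0mm} n_{1}<\cdots<n_{k},
\end{equation}
has only finitely many solutions, even when $k$ is allowed to vary (see
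\cite{BE} and \cite[Problem~1108]{Bloom}). Brindza and Erd\H{o}s \cite{BE}
proved that $n_{1}$ is bounded in terms of $k$. Their theorem leaves open the
equations in which $n_{1}$ is small. As far as we know, no bound for the exponent
has been available for any $k \geq 3$, not even for
$$
1+m!+n!=y^{q}.
$$

Two methods of diophantine approximation have been applied to neighbouring
problems. Bui, Pratt and Zaharescu \cite{BPZ} used Pad\'{e} approximation to
obtain a power saving for the number of $n \leq x$ such that $n!$ is a value of a
given polynomial of degree at least two. Bennett, Bugeaud and Mignotte \cite{BBM}
used linear forms in logarithms to show that an odd $q$-th power greater than $1$
has at least five non-zero binary digits when $q \geq 5$.

\subsection{The Present Work}

We bound the exponent in (\ref{eq:erdos}) for every $k$. Signs are allowed, and
so are all the coefficients that occur in the factorial number system.

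Let $S_{i}$ be the sum of the first $i$ terms. Then $y^{q}$ is $S_{1}$ times the
product of the quotients $S_{i}/S_{i-1}=1+n_{i}!/S_{i-1}$. The heights of these
quotients may be of completely different sizes, and the usual estimates for
linear forms in logarithms, which involve the product of the heights, are too
weak. However, the larger the height of a quotient, the closer it is to $1$
$p$-adically. In Lemma~\ref{lem:index}, we show that each height may be divided
by its own measure of closeness.

A single prime $p$ accounts for a proportion of only about $\log p/(p\log n)$ of
$\log n!$, so it gives a bound for $q$ that still grows slowly with $n_{k}$. To
remove this dependence, we work with many primes at once. That succeeds unless
some $n_{j+1}$ exceeds a large power of $qn_{j}$. In that event, $S_{j}$ is a
$q$-th power modulo so many primes that $S_{j}^{2}$ must be a $q$-th power, and
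we can start the product afresh from $S_{j}$.

Several of the ideas are taken from earlier work. That numbers near $1$ permit
stronger estimates is the principle behind Thue's hypergeometric method. It was
brought into the theory of linear forms in logarithms by Shorey \cite{Sh}, and
Bugeaud \cite{Bug} used it for several primes simultaneously. Lemma~\ref{lem:index}
should be compared with the bounds in terms of the product of the heights that
follow from the work of Loher and Masser \cite{LM}. Its proof uses Laurent's
interpolation determinants \cite{Lau}, with unequal weights as in Roth's method
and in \cite{OAIpi}, and an extremal subgroup in the manner of Philippon and
Waldschmidt \cite{PW}. Our zero estimate is proved by Philippon's method
\cite{Ph1,Ph2}. Power non-residues were applied to $n!+A=y^{2}$ by D\k{a}browski
\cite{Dab}, and our bound for them follows the pattern of Ankeny's \cite{Ank}.

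We do not answer the question of Erd\H{o}s in full. Our results say nothing about
exponents that are small in terms of $k$, and so nothing about Brocard's equation.

\subsection{Structure of this paper}

The results are stated in Section~2. We prove a zero estimate in Section~3 and
use it in Section~4 to bound the order of a root of a product of numbers near $1$.
Section~5 supplies the facts about primes that we need, and Section~6 treats the
solutions with $y$ divisible by $3$. The two theorems are proved in Sections~7
and 8, and the corollaries in Section~9.

\subsection{Notation}

The constants $c_{1},c_{2},\ldots$ are positive, absolute and effectively
computable, as are those implied by $\ll$ and $O$. We write $\bN$ for the set of
non-negative integers and $v_{p}$ for the $p$-adic valuation. The height of a
fraction $a/b$ in lowest terms is $h(a/b)=\log\max(|a|,|b|)$.

For an integer $M \geq 2$, we let $U(M)$ be the multiplicative group of positive
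rational numbers $\alpha$ such that $v_{p}(\alpha-1) \geq v_{p}(M)$ for all primes
$p$ dividing $M$. An element of $U(M)$ other than $1$ has height at least $\log M$.

\section{Results}

We consider the equation
\begin{equation}
\label{eq:main}
a_{1}n_{1}!+\cdots+a_{k}n_{k}!=y^{q}
\end{equation}
in integers satisfying
\begin{equation}
\label{eq:cond}
1 \leq n_{1}<\cdots<n_{k}, \hspace{5.0mm} 0<|a_{i}| \leq n_{i}, \hspace{5.0mm}
y \geq 2, \hspace{5.0mm} q \geq 2.
\end{equation}

\begin{thm}
\label{thm:main}
Every solution of $(\ref{eq:main})$ and $(\ref{eq:cond})$ satisfies
$$
q \leq (2k)^{c_{1}k^{2}}.
$$
\end{thm}

\begin{rem}
The proof uses the zero-free half-plane stated in Lemma~\ref{lem:zerofree}, which
we quote from recent preprints. All the other results that we quote in the proofs
are classical. The next theorem does not depend on Lemma~\ref{lem:zerofree}.
\end{rem}

\begin{thm}
\label{thm:weak}
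Every solution of $(\ref{eq:main})$ and $(\ref{eq:cond})$ satisfies
$$
q \leq (2k)^{c_{2}k^{2}} \left( \log (n_{k}+1) \right)^{2k}.
$$
\end{thm}

Our first corollary of Theorem~\ref{thm:main} covers equation (\ref{eq:erdos}).

\begin{cor}
\label{cor:sums}
If $q>(2k)^{c_{1}k^{2}}$, then no number $\pm m_{1}! \pm \cdots \pm m_{k}!$ is the
$q$-th power of an integer greater than $1$. Here the $m_{i} \in \bN$ need not be
distinct.
\end{cor}

Each positive integer has a unique expansion $\sum_{n \geq 1}b_{n}n!$ with
$0 \leq b_{n} \leq n$. We call the $b_{n}$ its {\it factorial digits}.

\begin{cor}
\label{cor:digits}
For all integers $y \geq 2$ and $q \geq 16$, the number $y^{q}$ has at least
$$
c_{3}\sqrt{\frac{\log q}{\log\log q}}
$$
non-zero factorial digits.
\end{cor}

\begin{rem}
Since $2^{q}$ has only $O(q/\log q)$ factorial digits altogether, the bound in
Theorem~\ref{thm:main} cannot be replaced by one of smaller order than $k\log k$.
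\end{rem}

\section{A Zero Estimate}

Fix a norm $\|\cdot\|$ on $\bR^{d}$ and positive weights $\tau_{1},\ldots,\tau_{d}$.
For $\sigma \in \bN^{d}$, put
$$
|\sigma|=\sigma_{1}\tau_{1}+\cdots+\sigma_{d}\tau_{d}
\hspace{3.0mm} \mbox{and} \hspace{3.0mm}
\theta^{\sigma}=\prod_{l=1}^{d} \left( X_{l}\frac{\partial}{\partial X_{l}} \right)^{\sigma_{l}}.
$$

Let $\Omega$ be a discrete subgroup of $\bR^{d}$ of rank $f \geq 1$. We call $l$ a
{\it pivot} of $\Omega$ if some element of $\Omega$ has its first non-zero coordinate
in position $l$. There are exactly $f$ pivots, and the corresponding coordinates
are linearly independent on the real span of $\Omega$. We let $\pi(\Omega)$ be the
product of the $\tau_{l}$ over the pivots. We let $\nu(\Omega)$ be the volume of
the unit ball in the real span of $\Omega$, for the measure in which $\Omega$ has
covolume $1$. Thus
\begin{equation}
\label{eq:count}
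\# \{ x \in \Omega : \|x\| \leq D \} \sim \nu(\Omega)D^{f}
\hspace{5.0mm} \mbox{as $D \to \infty$.}
\end{equation}

We shall use the Kushnirenko--Bernstein theorem \cite{Ber} in the following form.
If $f$ Laurent polynomials in $f$ variables have their exponents in a convex body
of volume $V$ and have finitely many common zeros in $(\bC^{*})^{f}$, then the
number of these zeros, counted with multiplicity, is at most $f!\,V$.

\begin{lem}
\label{lem:zero}
Let $\gamma=(\gamma_{1},\ldots,\gamma_{d})$ have multiplicatively independent
positive coordinates, let $K$ be a positive integer and let $D,W>0$. Suppose that
$F$ is a non-zero Laurent polynomial in $X_{1},\ldots,X_{d}$ whose exponents have
norm at most $D$, and that
$$
\theta^{\sigma}F \left( \gamma^{\kappa} \right)=0
\hspace{5.0mm} \mbox{for $|\sigma| \leq dW$ and $\kappa=0,\ldots,dK$.}
$$
Then there is a subgroup $\Omega$ of $\bZ^{d}$, of rank $f \geq 1$, such that
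$$
(K+1)W^{f} \leq (f!)^{2}(2D)^{f}\nu(\Omega)\pi(\Omega).
$$
\end{lem}

\begin{proof}
Put $G=(\bC^{*})^{d}$ and, for $0 \leq j \leq d$,
$$
Z_{j}= \left\{ g \in G : \theta^{\sigma}F(g\gamma^{\kappa})=0
\mbox{ for $|\sigma| \leq jW$ and $0 \leq \kappa \leq jK$} \right\}.
$$
These closed sets decrease with $j$, contain the identity and have dimension less
than $d$. So $\dim Z_{j}=\dim Z_{j+1}$ for some $j<d$. Let $V$ be an irreducible
component of $Z_{j+1}$ of this dimension, and let $H$ be the identity component
of its stabiliser in $G$. The characters of $G$ that are trivial on $H$ form a
subgroup $\Omega$ of $\bZ^{d}$ of rank $f=d-\dim H \geq 1$. It is the character
group of the torus $G/H$.

Let $\cV$ be the vector space spanned by the Laurent polynomials
$$
(\theta^{\sigma}F)(v\gamma^{\kappa}X), \hspace{5.0mm}
v \in V, \hspace{3.0mm} |\sigma| \leq jW, \hspace{3.0mm} 0 \leq \kappa \leq jK.
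$$
A point $g$ is a common zero of $\cV$ precisely when $gV \subseteq Z_{j}$. In that
case $gV$ is one of the finitely many components of $Z_{j}$. Hence the common zeros
of $\cV$ form finitely many cosets of $H$. Since $V \subseteq Z_{j+1}$ and the
operators $\theta^{\mu}$ commute with translations, every $\Phi \in \cV$ satisfies
\begin{equation}
\label{eq:vanish}
\theta^{\mu}\Phi(\gamma^{\kappa})=0
\hspace{5.0mm} \mbox{for $|\mu| \leq W$ and $0 \leq \kappa \leq K$.}
\end{equation}

The space $\cV$ is stable under translation by $H$, so it has a basis of
eigenvectors for $H$. The exponents of an eigenvector lie in one coset of $\Omega$.
We divide each member of this basis by one of its monomials. This gives regular
functions on $G/H$ whose exponents have norm at most $2D$. They have finitely many
common zeros in $G/H$ and, by Leibniz's rule, they still satisfy (\ref{eq:vanish}).

Now $f$ general linear combinations of these functions also have finitely many
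common zeros, because each can be chosen not to vanish identically on any
positive-dimensional component of the zero set of its predecessors. By the
Kushnirenko--Bernstein theorem, the total multiplicity of these zeros is at most
$f!\,\nu(\Omega)(2D)^{f}$.

Among the zeros are the images of $\gamma^{0},\ldots,\gamma^{K}$, which are distinct
because the $\gamma_{l}$ are multiplicatively independent. The operators
$X_{l}\partial/\partial X_{l}$, with $l$ a pivot of $\Omega$, induce a basis of the
invariant vector fields on $G/H$. So the functionals
$\Phi \mapsto \theta^{\mu}\Phi(\gamma^{\kappa})$, with $\mu$ supported on the pivots
and $|\mu| \leq W$, are linearly independent on the local ring of $G/H$ at the
image of $\gamma^{\kappa}$. By (\ref{eq:vanish}) and Leibniz's rule, they vanish on
the ideal generated by our $f$ functions. The multiplicity at each of the $K+1$
points is therefore at least the number of such $\mu$. This number is at least
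$W^{f}/(f!\,\pi(\Omega))$, the volume of the corresponding simplex, and the lemma
follows.
\end{proof}

\section{Diophantine Lemmas}

The next lemma is the heart of the paper. Note that it places no restriction on
the relative sizes of the $t_{i}$.

\begin{lem}
\label{lem:index}
Let $M \geq 3$ be odd, let $t_{1},\ldots,t_{r}$ be positive integers and let
$w_{i} \in U(M^{t_{i}})$, for $1 \leq i \leq r$, be multiplicatively independent.
Suppose that they generate a subgroup of finite index $J$ in a subgroup $\Gamma$
of $U(M)$. Put $L=1+\lfloor \log J/\log 2 \rfloor$ and $Q=200r^{4}L^{2}$. Then
$$
J \leq Q^{r(r+1)} \prod_{i=1}^{r} \frac{h(w_{i})}{t_{i}\log M}.
$$
\end{lem}

\begin{proof}
We may assume that $t_{1} \leq \cdots \leq t_{r}$. Put $H_{i}=h(w_{i})/\log M$, so
that $H_{i} \geq t_{i} \geq 1$. Each $\alpha \in \Gamma$ can be written uniquely as
$\prod w_{i}^{\lambda_{i}(\alpha)}$ with $\lambda_{i}(\alpha) \in J^{-1}\bZ$. This
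identifies $\Gamma$ with a lattice of covolume $1/J$ in $\bR^{r}$. We give $\bR^{r}$
the weights $t_{i}$ and the norm $\max_{i}H_{i}|\lambda_{i}|$. Then
\begin{equation}
\label{eq:height}
h(\alpha) \leq r\|\alpha\|\log M.
\end{equation}

(i) {\bf Choice of a subgroup}

For a subgroup $\Omega$ of $\Gamma$ of rank $f \geq 1$, put
$s(\Omega)=(\nu(\Omega)\pi(\Omega))^{1/f}$. An element of $\Omega$ is determined by
its pivot coordinates, so (\ref{eq:count}) shows that $\nu(\Omega)$ is at most the
product of $2J/H_{i}$ over the pivots. Hence $s(\Omega) \leq 2J$. We may therefore
choose a subgroup $\Gamma'$, of rank $d \geq 1$, such that $s=s(\Gamma')$ satisfies
\begin{equation}
\label{eq:extremal}
s(\Omega) \leq 2s \hspace{5.0mm} \mbox{for all $\Omega$.}
\end{equation}
Since $s(\Gamma)^{r}=2^{r}J\prod (t_{i}/H_{i})$, we have
$J \leq s^{r}\prod (H_{i}/t_{i})$. So it suffices to prove that $s \leq Q^{r+1}$.

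Let $i_{1}<\cdots<i_{d}$ be the pivots of $\Gamma'$ and put $\tau_{l}=t_{i_{l}}$.
We take a basis $\gamma_{1},\ldots,\gamma_{d}$ of $\Gamma'$ in Hermite normal form.
That is, the first non-zero coordinate of $\gamma_{l}$ is in position $i_{l}$, and
$|\lambda_{i_{l}}(\gamma_{j})| \leq |\lambda_{i_{l}}(\gamma_{l})|$ for $j<l$. Write
$\alpha \in \Gamma'$ as $\prod \gamma_{l}^{x_{l}}$, with $x=x(\alpha) \in \bZ^{d}$.
Since $|\lambda_{i_{l}}(\gamma_{l})| \geq 1/J$, the coordinate in position $i_{l}$
gives $|x_{l}| \leq J\|\alpha\|+\sum_{j<l}|x_{j}|$. Thus
\begin{equation}
\label{eq:coords}
|x_{1}|+\cdots+|x_{d}| \leq 2^{r}J\|\alpha\|.
\end{equation}

We use $x$ to identify $\Gamma'$ with $\bZ^{d}$, carrying over the norm and using the
weights $\tau_{l}$. The first non-zero coordinate of $x(\alpha)$ is in position $l$
precisely when that of $\lambda(\alpha)$ is in position $i_{l}$. So this identification
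does not change $\nu(\Omega)$ or $\pi(\Omega)$ for $\Omega \subseteq \Gamma'$.

Let $p$ be a prime dividing $M$. The number $\gamma_{l}^{J}$ is a product of integer
powers of the $w_{i}$ with $i \geq i_{l}$, so it lies in $U(M^{\tau_{l}})$. As $p$ is
odd and $\gamma_{l} \in U(M)$, we have
$v_{p}(\gamma_{l}-1)=v_{p}(\gamma_{l}^{J}-1)-v_{p}(J)$. Since $v_{p}(J) \leq L-1$,
it follows that
\begin{equation}
\label{eq:close}
v_{p}(\gamma_{l}-1) \geq \max(1,\tau_{l}-L+1)\,v_{p}(M) \geq \frac{\tau_{l}v_{p}(M)}{L}.
\end{equation}

(ii) {\bf A non-zero determinant}

Let $D$ be a large real number, which will tend to infinity with everything else
fixed. Put
$$
K=Q^{r} \hspace{3.0mm} \mbox{and} \hspace{3.0mm} W=\frac{4r^{2}sD}{Q}.
$$
Consider the matrix with entries
$$
\binom{x(\alpha)}{\sigma}\alpha^{\kappa},
\hspace{5.0mm} \mbox{where} \hspace{3.0mm}
\binom{x}{\sigma}=\prod_{l=1}^{d}\binom{x_{l}}{\sigma_{l}}.
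$$
Its rows are indexed by the pairs $(\kappa,\sigma)$ with $0 \leq \kappa \leq dK$ and
$|\sigma| \leq dW$, and its columns by the $\alpha \in \Gamma'$ with $\|\alpha\| \leq D$.
By (\ref{eq:count}), the number $N$ of columns satisfies
\begin{equation}
\label{eq:columns}
N \sim \frac{(sD)^{d}}{\tau_{1}\cdots\tau_{d}}.
\end{equation}

Suppose that the columns satisfy a non-trivial linear relation, with coefficients
$b_{\alpha}$. The monomial $x^{\sigma}$ is a linear combination of the
$\binom{x}{\mu}$ with $\mu \leq \sigma$ in each coordinate. So
$F=\sum b_{\alpha}X^{x(\alpha)}$ satisfies the hypotheses of Lemma~\ref{lem:zero}.
By that lemma and (\ref{eq:extremal}), there is an $f$ with $1 \leq f \leq r$ and
$$
(K+1)W^{f} \leq (4r^{2}sD)^{f}=Q^{f}W^{f},
$$
which is impossible. Hence the matrix has a non-zero minor of order $N$. We multiply
the column $\alpha$ of this minor by the $dK$-th power of the denominator of $\alpha$,
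and obtain a non-zero integer $\Delta$.

(iii) {\bf An upper bound for $|\Delta|$}

For $x \in \bZ$ and $0<z \leq 1/2$, we have
$$
\sum_{j \geq 0} \left| \binom{x}{j} \right| z^{j} \leq (1-z)^{-|x|} \leq e^{2z|x|}.
$$
We take $z=1/(2^{r}J)$. Since $\log(2^{r}J) \leq 2rL$ and
$\sigma_{1}+\cdots+\sigma_{d} \leq |\sigma| \leq rW$, we find from (\ref{eq:coords}) that
$$
\left| \binom{x(\alpha)}{\sigma} \right| \leq \exp \left( 2r^{2}LW+2D \right)
= \exp \left( \frac{sD}{25L}+2D \right).
$$
Together with (\ref{eq:height}), this yields
\begin{equation}
\label{eq:upper}
\frac{\log|\Delta|}{N} \leq \log N+\frac{sD}{25L}+2D+r^{2}Q^{r}D\log M.
\end{equation}

(iv) {\bf A lower bound for $|\Delta|$}

Let $p$ divide $M$. For a row $(\kappa,\sigma)$, put $u_{l}=\gamma_{l}^{\kappa}-1$.
Expanding each $(1+u_{l})^{x_{l}-\sigma_{l}}$ by the binomial series in $\bZ_{p}$,
we get
$$
\binom{x(\alpha)}{\sigma}\alpha^{\kappa}
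=\sum_{\mu \geq \sigma} \binom{\mu}{\sigma}(1+u)^{\sigma}u^{\mu-\sigma}\binom{x(\alpha)}{\mu}.
$$
So the row is a convergent linear combination of the integer vectors
$\left( \binom{x(\alpha)}{\mu} \right)_{\alpha}$. By (\ref{eq:close}), the coefficient
of this vector has valuation at least $(|\mu|-dW)v_{p}(M)/L$.

When we expand the determinant by linearity in its rows, only the terms involving
$N$ distinct indices $\mu$ survive. The number of $\mu \in \bN^{d}$ with
$|\mu| \leq sD/3$ is asymptotic to $(sD/3)^{d}/(d!\,\tau_{1}\cdots\tau_{d})$. By
(\ref{eq:columns}), this is less than $N/2$ for large $D$. Hence the sum of the
$|\mu|$ in a surviving term is at least $NsD/6$. As $dW \leq sD/12$, we conclude
that $v_{p}(\Delta) \geq NsD\,v_{p}(M)/(12L)$. This holds for every $p$ dividing $M$,
so
\begin{equation}
\label{eq:lower}
\frac{\log|\Delta|}{N} \geq \frac{sD\log M}{12L}.
\end{equation}

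Finally, we compare (\ref{eq:upper}) with (\ref{eq:lower}), divide by $D\log M$ and
let $D \to \infty$. Since $\log M>1$, the result is
$$
\frac{s}{12L} \leq \frac{s}{25L}+2+r^{2}Q^{r}.
$$
Therefore $s \leq 47r^{2}LQ^{r} \leq Q^{r+1}$, as required.
\end{proof}

We shall not know that the numbers in our application are multiplicatively
independent. The following consequence does not require it.

\begin{lem}
\label{lem:root}
Let $M \geq 3$ be odd and let $\rho \geq 1$. For $1 \leq i \leq k$, let $t_{i}$ be a
positive integer and let $w_{i} \in U(M^{t_{i}})$ satisfy
$h(w_{i}) \leq \rho t_{i}\log M$. If
$$
z^{q}=w_{1}\cdots w_{k}
$$
for a positive integer $q$ and some $z \in U(M)$ with $z \neq 1$, then
$$
\log q \leq 2k\log\rho+c_{4}k^{2}\log 2k.
$$
\end{lem}

\begin{proof}
The group $\Gamma$ generated by $z$ and the $w_{i}$ is free of some rank $r$ with
$1 \leq r \leq k$. We identify it with $\bZ^{r}$. The determinant of any $r$ of the
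$w_{i}$ is either zero or $\pm J$, where $J$ is the index of the subgroup that they
generate. In the latter case Lemma~\ref{lem:index} applies, with
$L \leq 2(1+\log J)$, and gives
$$
\log J \leq k\log\rho+2k^{2}\log(800k^{4})+4k^{2}\log(1+\log J).
$$
For $a \geq 1$ and $x \geq 0$, we have $a\log(1+x) \leq a\log(2a)+x/2$. So all these
determinants have absolute value at most $B$, where
$\log B=2k\log\rho+O(k^{2}\log 2k)$.

The $w_{i}$ span $\bQ^{r}$ and $z$ is a non-zero vector. Hence we can choose
$w_{j_{2}},\ldots,w_{j_{r}}$ so that the integer $\det(z,w_{j_{2}},\ldots,w_{j_{r}})$
is not zero. From
$$
q\det(z,w_{j_{2}},\ldots,w_{j_{r}})=\sum_{i=1}^{k}\det(w_{i},w_{j_{2}},\ldots,w_{j_{r}}),
$$
we obtain $q \leq kB$.
\end{proof}

\section{Analytic Bounds}

We begin with the zero-free half-plane. It is Theorem~1.2 of \cite{OAI}, where
$\delta=10^{-6}$; see the account in the introduction of \cite{FSW}, and also
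Theorem~13.15 of \cite{Liu}.

\begin{lem}
\label{lem:zerofree}
There is an absolute constant $\delta$, with $0<\delta \leq 1/2$, such that the
following holds. If $F$ is a cyclotomic field containing the $12$-th roots of unity
and $\eta$ is a Hecke character of $F$ of finite order, then $L(s,\eta)$ has no
zeros with $\Re s>1-\delta$.
\end{lem}

It is used only in the next lemma. General forms of the Chebotarev theorem under
such a zero-free half-plane are given in \cite{FSW}, but our case has a short direct
proof.

\begin{lem}
\label{lem:residue}
There is an absolute constant $A \geq 4$ with the following property. Let $q \geq 2$
and $u \neq 0$ be integers. If $u$ is a $q$-th power modulo every prime
$p \leq (q\log 3|u|)^{A}$, then $u^{2}=b^{q}$ for a positive integer $b$.
\end{lem}

\begin{proof}
Let $F$ be the field of $12q$-th roots of unity and let $E=F(\beta)$, where
$\beta^{q}=u$. Then $[E:\bQ] \leq 12q^{2}$. The different of $F/\bQ$ divides $12q$
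and that of $E/F$ divides $qu$, so the root discriminants of $F$ and $E$ are at most
$12q^{2}|u|$. As $E/F$ is abelian, the Dedekind zeta functions of both fields are
products of $L$-functions to which Lemma~\ref{lem:zerofree} applies.

Fix a smooth function $\varphi \geq 0$, supported in $[1/2,1]$ and of integral $1$,
and let $\widetilde{\varphi}$ be its Mellin transform. For a number field $K$ of
degree $n_{K}$ and discriminant $\Delta_{K}$, and for $x \geq 4$, the explicit
formula states that
$$
\Psi_{K}(x):=\sum_{\fp}\sum_{j \geq 1}\varphi \left( \frac{N\fp^{j}}{x} \right)\log N\fp
=x-\sum_{\xi}\widetilde{\varphi}(\xi)x^{\xi}+O(n_{K}),
$$
where $\xi$ runs over the non-trivial zeros of $\zeta_{K}$. The number of these zeros
with $|\Im\xi-T| \leq 1$ is $O(\log|\Delta_{K}|+n_{K}\log(|T|+2))$. Both facts can be
found in Chapter~5 of \cite{IK}. Since $\widetilde{\varphi}(\xi) \ll (1+|\Im\xi|)^{-2}$,
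we obtain
$$
\Psi_{F}(x)=x+O(R) \hspace{3.0mm} \mbox{and} \hspace{3.0mm} \Psi_{E}(x)=x+O(R),
$$
where $R=x^{1-\delta}(q\log 3|u|)^{3}$.

Take $x=(q\log 3|u|)^{A}$. The prime ideals above a given $p$ contribute $O(q\log p)$
to $\Psi_{F}(x)$. So those with $p \leq \sqrt{x}$ or $p \mid 6qu$ contribute $O(R)$
in total. Every other non-zero term has $j=1$ and $N\fp=p \leq x$. For such a $\fp$,
the hypothesis shows that $X^{q}-u$ has $q$ distinct roots modulo $\fp$, so $\fp$
splits completely in $E$. Hence
$$
x+O(R) \geq [E:F] \left( x-O(R) \right).
$$
As $q\log 3|u|>2$, we can make $R/x$ as small as we please by choosing $A$ large. We
then have $E=F$.

Thus $\beta \in F$. Complex conjugation commutes with the automorphisms of $F$, so
all the conjugates of the algebraic integer $b=\beta\overline{\beta}$ are equal to
$|u|^{2/q}$. It is therefore a positive rational integer, and $b^{q}=u^{2}$.
\end{proof}

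To apply Lemma~\ref{lem:root}, we need the root $z$ itself to be congruent to $1$.
So we look for a large divisor of $m!$ modulo which every $q$-th root of unity has
small order.

\begin{lem}
\label{lem:modulus}
Let $q \geq c_{5}$, $m \geq q^{4}$ and $u \neq 0$ be integers with $\log|u| \leq m^{1/4}$.
There are a positive integer $g \leq (\log q)^{c_{6}}$ and an odd divisor $M$ of $m!$,
prime to $u$, such that
$$
\log M \geq \frac{m\log m}{(\log q)^{c_{6}}}
$$
and such that $x^{q} \equiv 1 \bmod M$ implies $x^{g} \equiv 1 \bmod M$.
\end{lem}

\begin{proof}
We give each prime $p$ with $\sqrt{m}<p \leq m$ the weight $(\log p)/p$. By Mertens'
theorem, the total weight is $(\log m)/2+O(1)$. The primes dividing $u$ have total
weight at most $(\log|u|)/\sqrt{m} \leq 1$. We discard them, leaving weight at least
$(\log m)/3$ if $c_{5}$ is large enough.

Let $\ell$ be a prime power dividing $q$. By the Brun--Titchmarsh inequality
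\cite{MV}, there are at most $2t/(\phi(\ell)\log(t/\ell))$ primes $p \leq t$ with
$p \equiv 1 \bmod \ell$, for any $t>\ell$. This is $O(t/(\ell\log t))$ for
$t \geq \sqrt{m}$, since $\ell \leq m^{1/4}$. By partial summation, the primes
$p \equiv 1 \bmod \ell$ have total weight $O((\log m)/\ell)$. Hence, with $\Lambda$
denoting von Mangoldt's function,
$$
\sum_{\sqrt{m}<p \leq m}\frac{\log p}{p}\log\gcd(q,p-1)
\ll \log m\sum_{\ell \mid q}\frac{\Lambda(\ell)}{\ell} \ll \log m\log\log q.
$$
The last step follows on splitting the sum at $\ell=\log q$.

So, for a suitable $c_{7}$, the remaining primes with $\gcd(q,p-1) \leq (\log q)^{c_{7}}$
have total weight at least $(\log m)/6$. Among them is a set $\cP$, of weight at least
$(\log m)/(6(\log q)^{c_{7}})$, on which $\gcd(q,p-1)$ takes a single value $g$. Put
$$
M=\prod_{p \in \cP}p^{\lfloor m/p \rfloor}.
$$
This divides $m!$, and the lower bound holds because $\lfloor m/p \rfloor \geq m/(2p)$.
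Each $p \in \cP$ exceeds $q$, so $\gcd(q,\phi(p^{j}))=g$ for all $j \geq 1$. This gives
the last assertion.
\end{proof}

\section{The Partial Sums}

From now on, we fix a solution of (\ref{eq:main}) and (\ref{eq:cond}) and put
$$
S_{j}=a_{1}n_{1}!+\cdots+a_{j}n_{j}!.
$$
Since $\sum_{n \leq m}n \cdot n!=(m+1)!-1$, the last term of such a sum is larger in
absolute value than all the others together. So no non-empty subsum of (\ref{eq:main})
vanishes, and
\begin{equation}
\label{eq:size}
0<|S_{j}|<(n_{j}+1)!, \hspace{5.0mm} \log|S_{j}| \leq n_{j}\log(n_{j}+1).
\end{equation}
We also have
\begin{equation}
\label{eq:congruence}
S_{i} \equiv S_{j} \bmod n_{j+1}! \hspace{5.0mm} \mbox{for $j<i \leq k$.}
\end{equation}

The first lemma is a quantitative form of the theorem of Brindza and Erd\H{o}s
\cite{BE}, with coefficients allowed.

\begin{lem}
\label{lem:first}
We have $\log n_{1} \ll k\log 2k$.
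\end{lem}

\begin{proof}
Write $n=n_{1}$, which we may assume to be large. Put $g_{j}=\min(n_{j}-n,n)$ for
$j \leq k$, and $g_{k+1}=n$.

Let $1 \leq j \leq k$ and let $p$ be a prime with $n/2<p \leq (n+g_{j+1})/2$. Then $p$
divides $n!$ exactly once. It therefore divides $y$, and hence $y^{q}/n!$. For $i>j$
we have $n<2p \leq n_{i}$, so $p$ divides $n_{i}!/n!$ too. Thus $p$ divides the non-zero
integer $S_{j}/n!$. If $g_{j}<n$, then this integer has absolute value at most
$(2n)^{g_{j}+1}$, by (\ref{eq:size}).

By Ingham's theorem \cite{Ing}, the sum of $\log p$ over $x<p \leq x+z$ is at least
$z/2$ when $x$ is large and $x^{2/3} \leq z \leq x$. Consequently,
$$
g_{j+1} \leq \max \left( 2n^{2/3},\, 4(g_{j}+1)\log 2n \right),
$$
and this inequality is trivial if $g_{j}=n$. Starting from $g_{1}=0$, we arrive at
$n=g_{k+1} \leq 2n^{2/3}(8\log 2n)^{k}$, which proves the lemma.
\end{proof}

\begin{lem}
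\label{lem:three}
If $3$ divides $y$, then $\log q \ll k\log 2k$.
\end{lem}

\begin{proof}
We may assume that $q \geq 3$. Since $q \leq \log S_{k}$, there is a least index $j$
with $q \leq n_{j}\log(n_{j}+1)$.

Let $i<j$. Then $\log|S_{i}|<q$ and $n_{i}+1 \leq q$. From (\ref{eq:congruence}),
$$
\min \left( q,\lfloor n_{i+1}/3 \rfloor \right) \leq v_{3}(S_{i}) \leq \log|S_{i}|.
$$
So $\lfloor n_{i+1}/3 \rfloor \leq n_{i}\log q$, and hence $n_{i+1} \leq 5n_{i}\log q$.
It follows that
$$
q \leq n_{j}^{2} \leq n_{1}^{2}(5\log q)^{2k},
$$
and Lemma~\ref{lem:first} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}

By Lemma~\ref{lem:three}, we may assume that $3$ does not divide $y$. Then $n_{1} \leq 2$.
Let $j$ be the largest index with $n_{j} \leq 2$. We have $|S_{j}| \leq 5$ and, by
(\ref{eq:congruence}), none of $S_{j},\ldots,S_{k}$ is divisible by $3$.

Put $w_{j}=S_{j}^{2}$ and $t_{j}=1$. For $j<i \leq k$, put
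$$
w_{i}=\left( \frac{S_{i}}{S_{i-1}} \right)^{2}
=\left( 1+\frac{a_{i}n_{i}!}{S_{i-1}} \right)^{2}
\hspace{3.0mm} \mbox{and} \hspace{3.0mm}
t_{i}=\left\lfloor \frac{n_{i}}{3} \right\rfloor \geq \frac{n_{i}}{5}.
$$
For $j \leq i \leq k$, we have $w_{i} \in U(3^{t_{i}})$ and, by (\ref{eq:size}),
$h(w_{i}) \leq 10t_{i}\log(n_{k}+1)$. Moreover, $z=y^{2}$ lies in $U(3)$, differs from
$1$ and satisfies $z^{q}=w_{j}\cdots w_{k}$. The theorem now follows from
Lemma~\ref{lem:root}, with $M=3$ and $\rho=10\log(n_{k}+1)$. \qed

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $q \geq \max(c_{5},16)$. By Lemma~\ref{lem:three}, we may also assume
that $3$ does not divide $y$, so that $n_{1} \leq 2$. It is enough to show that
\begin{equation}
\label{eq:goal}
\log q \ll k\log\log q+k^{2}\log 2k,
\end{equation}
since this implies $\log q \ll k^{2}\log 2k$.

Let $A$ be as in Lemma~\ref{lem:residue}. We say that there is a {\it wide gap} at an
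index $j<k$ if
$$
n_{j+1} \geq \left( q\log 3|S_{j}| \right)^{A}.
$$
By (\ref{eq:size}), $\log 3|S_{j}| \leq 2n_{j}^{2}$. So if there is no wide gap at $j$,
then
\begin{equation}
\label{eq:narrow}
\max(q,n_{j+1}) \leq \max(q,n_{j})^{4A}.
\end{equation}

\subsection{Solutions without a wide gap}

In this case (\ref{eq:narrow}) holds for every $j<k$, so $\log n_{k} \leq (4A)^{k}\log q$.
Substituting this into Theorem~\ref{thm:weak}, we obtain (\ref{eq:goal}).

\subsection{Solutions with a wide gap}

Let $j$ be the last index at which there is a wide gap. Put $u=S_{j}$ and $m=n_{j+1}$.
As $A \geq 4$, we have $m \geq q^{4}$ and $\log|u| \leq m^{1/4}$. Applying
(\ref{eq:narrow}) to the later indices gives
\begin{equation}
\label{eq:top}
\log(n_{k}+1) \leq 2(4A)^{k}\log m.
\end{equation}

By (\ref{eq:congruence}), $u \equiv y^{q}$ modulo every prime up to $m$. So
Lemma~\ref{lem:residue} shows that $u^{2}=b^{q}$ for a positive integer $b$. We take
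$g$ and $M$ from Lemma~\ref{lem:modulus} and, for $j<i \leq k$, we put
$$
z=\left( \frac{y^{2}}{b} \right)^{g}, \hspace{5.0mm}
w_{i}=\left( \frac{S_{i}}{S_{i-1}} \right)^{2g}
\hspace{3.0mm} \mbox{and} \hspace{3.0mm}
t_{i}=\left\lfloor \frac{n_{i}}{m} \right\rfloor \geq \frac{n_{i}}{2m}.
$$
Then
$$
z^{q}=\left( \frac{S_{k}}{u} \right)^{2g}=w_{j+1}\cdots w_{k}.
$$
We now check the hypotheses of Lemma~\ref{lem:root}.

The numbers $S_{j},\ldots,S_{k}$ are all congruent to $u$ modulo $M$, so they are prime
to $M$. Also $M^{t_{i}}$ divides $(m!)^{t_{i}}$, which divides $n_{i}!$. Hence
$w_{i} \in U(M^{t_{i}})$.

Both $y$ and $b$ are prime to $M$, and $(y^{2}/b)^{q}=(S_{k}/u)^{2} \equiv 1 \bmod M$.
By the last assertion of Lemma~\ref{lem:modulus}, $z \in U(M)$. If $z=1$, then
$S_{k}=\pm u$. The plus sign is impossible because no subsum vanishes. The minus sign
would make $M$ divide $2u$, whereas $M$ is odd, prime to $u$ and greater than $1$. So
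$z \neq 1$.

Lastly, by (\ref{eq:size}), (\ref{eq:top}) and Lemma~\ref{lem:modulus},
$$
h(w_{i}) \leq 2gn_{i}\log(n_{k}+1) \leq 8g(4A)^{k}t_{i}\,m\log m \leq \rho t_{i}\log M,
$$
where $\rho=8(4A)^{k}(\log q)^{2c_{6}}$. Since $\log\rho \ll k+\log\log q$,
Lemma~\ref{lem:root} gives (\ref{eq:goal}). \qed

\section{Proofs of Corollaries~\ref{cor:sums} and \ref{cor:digits}}

Suppose that $y^{q}$, with $y \geq 2$, is a signed sum of $k$ factorials. We replace any
$0!$ by $1!$ and choose such a representation with as few terms as possible. No
factorial occurs in it with both signs. No $n!$ occurs more than $n$ times, since $n+1$
copies could be replaced by $(n+1)!$. Collecting equal terms therefore gives a solution
of (\ref{eq:main}) and (\ref{eq:cond}) with at most $k$ terms, and
Corollary~\ref{cor:sums} follows from Theorem~\ref{thm:main}.

For Corollary~\ref{cor:digits}, let $k$ be the number of non-zero factorial digits of
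$y^{q}$. There is nothing to prove if $k>\log q$. Otherwise Theorem~\ref{thm:main} gives
$\log q \ll k^{2}\log 2k \ll k^{2}\log\log q$. \qed

\begin{thebibliography}{99}

\bibitem{Ank}
N. C. Ankeny, {\it The least quadratic non residue},
Ann. of Math. (2) {\bf 55} (1952), 65--72.

\bibitem{BBM}
M. A. Bennett, Y. Bugeaud and M. Mignotte,
{\it Perfect powers with few binary digits and related problems, II},
Math. Proc. Cambridge Philos. Soc. {\bf 153} (2012), 525--540.

\bibitem{Ber}
D. N. Bernstein, {\it The number of roots of a system of equations},
Funct. Anal. Appl. {\bf 9} (1975), 183--185.

\bibitem{Bloom}
T. F. Bloom, {\it Erd\H{o}s problems}, \texttt{www.erdosproblems.com}.

\bibitem{BE}
B. Brindza and P. Erd\H{o}s,
{\it On some diophantine problems involving powers and factorials},
J. Austral. Math. Soc. Ser. A {\bf 51} (1991), 1--7.

\bibitem{Bug}
Y. Bugeaud, {\it Linear forms in two $m$-adic logarithms and applications to
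Diophantine problems}, Compositio Math. {\bf 132} (2002), 137--158.

\bibitem{BPZ}
H. M. Bui, K. Pratt and A. Zaharescu,
{\it Power savings for counting solutions to polynomial-factorial equations},
arXiv:2204.08423.

\bibitem{Dab}
A. D\k{a}browski, {\it On the Diophantine equation $x!+A=y^{2}$},
Nieuw Arch. Wisk. (4) {\bf 14} (1996), 321--324.

\bibitem{EO}
P. Erd\H{o}s and R. Obl\'{a}th,
{\it \"{U}ber diophantische Gleichungen der Form $n!=x^{p} \pm y^{p}$ und
$n! \pm m!=x^{p}$}, Acta Litt. Sci. Szeged {\bf 8} (1937), 241--255.

\bibitem{FSW}
C. Frei, E. Sofos and M. Widmer,
{\it Some applications of the quasi-Riemann hypothesis to class groups and small
generators of number fields}, arXiv:2610.18491.

\bibitem{Ing}
A. E. Ingham, {\it On the difference between consecutive primes},
Quart. J. Math. Oxford {\bf 8} (1937), 255--266.

\bibitem{IK}
H. Iwaniec and E. Kowalski, {\it Analytic Number Theory},
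Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Lau}
M. Laurent, {\it Linear forms in two logarithms and interpolation determinants},
Acta Arith. {\bf 66} (1994), 181--199.

\bibitem{Liu}
B. Liu, {\it Zero-free half-planes for Hecke $L$-functions over number fields and
Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{LM}
T. Loher and D. Masser, {\it Uniformly counting points of bounded height},
Acta Arith. {\bf 113} (2004), 277--297.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan, {\it The large sieve},
Mathematika {\bf 20} (1973), 119--134.

\bibitem{OAI}
OpenAI, preprint (2026), cited as [Ope26a] in \cite{FSW}.

\bibitem{OAIpi}
OpenAI, {\it The irrationality exponent of $\pi$ is $2$}, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem{Ph1}
P. Philippon, {\it Lemmes de z\'{e}ros dans les groupes alg\'{e}briques commutatifs},
Bull. Soc. Math. France {\bf 114} (1986), 355--383.

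\bibitem{Ph2}
P. Philippon, {\it Nouveaux lemmes de z\'{e}ros dans les groupes alg\'{e}briques
commutatifs}, Rocky Mountain J. Math. {\bf 26} (1996), 1069--1088.

\bibitem{PW}
P. Philippon and M. Waldschmidt, {\it Lower bounds for linear forms in logarithms},
in: New Advances in Transcendence Theory, Cambridge Univ. Press, 1988, 280--312.

\bibitem{PS}
R. M. Pollack and H. N. Shapiro,
{\it The next to last case of a factorial diophantine equation},
Comm. Pure Appl. Math. {\bf 26} (1973), 313--325.

\bibitem{Sh}
T. N. Shorey, {\it Linear forms in the logarithms of algebraic numbers with small
coefficients I}, J. Indian Math. Soc. {\bf 38} (1974), 271--284.

\end{thebibliography}

\end{document}
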